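\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumptionP}{Assumption (P)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Random walks in Weyl chambers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Denisov, FitzGerald and Zhang on the harmonic function and the exit time of a random walk in a Weyl chamber, under the same moment assumptions. An explicit superharmonic function replaces the Green function estimates, and a telescoping sum replaces the coupling with Brownian motion. The only limit theorem used is the one-dimensional central limit theorem.
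\end{abstract}

\section{Introduction, assumptions and main results}

\subsection{Introduction}

How many moments does a centred random walk need in order to leave a cone at the same rate as Brownian motion? If the survival probability of Brownian motion decays as $t^{-p/2}$, then for general cones the answer is essentially $\max(p,2)$, see \cite{DW15,DW19,DW24}. In a Weyl chamber a walk with independent coordinates needs far fewer. Ordered random walks (type $A$) were constructed by Eichelsbacher and K\"onig \cite{EK}, and under optimal moment conditions by Denisov and Wachtel \cite{DW10}. K\"onig and Schmid \cite{KS} treated types $C$ and $D$ for increments with vanishing odd moments. Denisov, FitzGerald and Zhang \cite{DFZ} removed this restriction and covered every cone whose Brownian harmonic function $h$ is a product of linear forms.

The proof in \cite{DFZ} builds on \cite{DW24,DZ}. It defines a superharmonic function as a Green potential, and controls it through bounds on the Green function of the cone, Schauder estimates and slowly varying majorants. The tail asymptotics then require ladder height estimates, Fuk--Nagaev inequalities and a strong coupling. The purpose of this paper is to replace all of these by two observations.

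First, the derivative $h'$ of $h$ in a direction pointing into the cone is again positive and harmonic. Hence $h\,\Phi(h'/h)$ is superharmonic for every concave $\Phi$. One explicit choice of $\Phi$ makes its Laplacian dominate the error of the diffusion approximation.

Second, an antisymmetric solution of the heat equation is $h$ times a smooth function with bounded derivatives. Lindeberg's telescoping argument, applied to such a solution, therefore makes at each step essentially the same error as $h$ itself. That error has already been summed in the construction of the harmonic function.

Several ingredients are borrowed. Summing the one-step error against a supermartingale is the strategy of \cite{DW24,DZ,DFZ}, and has its origin in the work of Varopoulos \cite{V}. The halving recursion in Section~\ref{sec:upper} is a variant of the one in \cite{DFZ}. It is classical in potential theory that a concave function of a ratio of harmonic functions gives a superharmonic one. Antisymmetrisation is the reflection principle of \cite{GZ,G}, and the telescoping goes back to \cite{L}. The link between harmonic polynomials and reflection groups is also known, see for instance \cite{HR}. A different explicit superharmonic function was found in \cite{DFW}, for type $A$ under exponential moments and a likelihood ratio condition. We have not found in the literature the use of the ratio $h'/h$ for killed walks, or the way these ingredients are combined here.

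\subsection{Background and notation}

Let $X$ be a real random variable and let $\xi=(\xi_1,\ldots,\xi_d)$ consist of independent copies of $X$. Let $S(n)$ be the sum of $n$ independent copies of $\xi$. Given non-zero vectors $\alpha_1,\ldots,\alpha_p\in\R^d$, put
\[
\ell_i(x)=\langle x,\alpha_i\rangle,\qquad h(x)=\prod_{i=1}^p\ell_i(x),\qquad K=\{x\colon \ell_i(x)>0\text{ for all }i\}.
\]
Let $r$ be the largest degree of $h$ in a single variable. The main examples are the Weyl chambers:
\[
\begin{array}{lll}
W_A=\{x_1<\cdots<x_d\}, & h=\prod_{i<j}(x_j-x_i), & r=d-1,\\[3pt]
W_C=\{0<x_1<\cdots<x_d\}, & h=\prod_i x_i\prod_{i<j}(x_j^2-x_i^2), & r=2d-1,\\[3pt]
W_D=\{|x_1|<x_2<\cdots<x_d\}, & h=\prod_{i<j}(x_j^2-x_i^2), & r=2d-2.
\end{array}
\]
For $x\in K$ let $\tau_x=\inf\{n\ge1\colon x+S(n)\notin K\}$. The transition operator $P$ of the killed walk acts on functions on $K$ by
\[
P\phi(x)=\E[\phi(x+\xi);x+\xi\in K],\qquad P^n\phi(x)=\E[\phi(x+S(n));\tau_x>n].
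\]

Rescaling the $\alpha_i$ only multiplies $h$ by a constant, so we assume that $\sum_j|\alpha_{ij}|=1/2$ for every $i$. Put $\delta(x)=\min_i\ell_i(x)$; on $K$ this is comparable to the distance to $\partial K$. Fix $x_0$ with $\delta(x_0)\ge1$ and put
\[
H(x)=h(x+x_0),\qquad x\in K.
\]
Comparing factors, we see that $H\ge\max(1,h)$, that $H\le Ch$ on $\{\delta\ge1\}$, and that $H(x)$ is comparable to $h(x+v)$ for any fixed $v\in K$. Here and below $c$ and $C$ are positive constants which may change from line to line and do not depend on the starting point or on time.

\subsection{Assumptions and main results}

\begin{assumptionP}\
\begin{enumerate}
\item[(P1)] $\E[X]=0$ and $\E[X^2]=1$.
\item[(P2)] If $r=2$ then $\E[X^2\log(1+|X|)]<\infty$. If $r>2$ then $\E[|X|^r]<\infty$.
\item[(P3)] $K$ is non-empty and $\Delta h=0$.
\end{enumerate}
\end{assumptionP}

This is Assumption (P) of \cite{DFZ}; the bound $h(x)\le C|x|^{p-1}\delta(x)$ listed there is automatic. For $r=1$ only the variance has to be finite. We say that the walk \emph{can enter $K$ from the vertex} if for some $N\ge1$
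\begin{equation}\label{eq:enter}
\P\big(S(1),\ldots,S(N-1)\in\overline K,\ S(N)\in K\big)>0 .
\end{equation}

\begin{theorem}\label{thm:V}
Let Assumption (P) hold. Then the limit
\[
V(x)=\lim_{n\to\infty}\E[h(x+S(n));\tau_x>n],\qquad x\in K,
\]
exists, is finite and satisfies $V(x)=\E[V(x+S(1));\tau_x>1]$. Moreover:
\begin{enumerate}[(i)]
\item $0\le V\le CH$, $\sup_K|P^nh-V|/H\to0$, and $V(x)\sim h(x)$ as $\delta(x)\to\infty$.
\item $V(x)>0$ if and only if for every $A$ there is an $n$ such that
\[
\P(\tau_x>n,\ \delta(x+S(n))>A)>0.
\]
\item If \eqref{eq:enter} holds, then $V\ge cH>0$ on all of $K$. For $W_A$, $W_C$ and $W_D$, condition \eqref{eq:enter} always holds.
\end{enumerate}
\end{theorem}

Define a finite measure $\mu$ on $K$ and a constant $\varkappa$, both independent of the law of $X$, by
\[
\mu(dz)=\frac{h(z)e^{-|z|^2/2}\,dz}{\int_Kh(y)^2e^{-|y|^2/2}\,dy},\qquad \varkappa=\mu(K).
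\]
``Uniformly in $|x|=o(\sqrt n)$'' means uniformly in $x\in K$ with $|x|\le\theta_n\sqrt n$, for any given sequence $\theta_n\to0$.

\begin{theorem}\label{thm:tau}
Let Assumption (P) hold, and let $D\subset K$ be a Borel set whose boundary has Lebesgue measure zero.
\begin{enumerate}[(i)]
\item $\P(\tau_x>n)\le C\,h(x+x_0)\,n^{-p/2}$ for all $x\in K$ and $n\ge1$.
\item Uniformly in $|x|=o(\sqrt n)$,
\[
n^{p/2}\,\P\Big(\frac{x+S(n)}{\sqrt n}\in D,\ \tau_x>n\Big)=\mu(D)V(x)+o(H(x)).
\]
\item Uniformly in $|x|=o(\sqrt n)$, on any set where $V/H$ is bounded away from zero,
\[
\P(\tau_x>n)\sim\varkappa\frac{V(x)}{n^{p/2}},\qquad
\P\Big(\frac{x+S(n)}{\sqrt n}\in D\ \Big|\ \tau_x>n\Big)\to\frac{\mu(D)}{\varkappa}.
\]
Under \eqref{eq:enter}, and in particular for $W_A$, $W_C$ and $W_D$, this set can be taken to be all of $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
These are the two main theorems of \cite{DFZ}, with two qualifications that are not written there. Both are needed.

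(a) For a general $K$ the function $V$ can vanish, a possibility already taken into account in \cite{DW15}. Take $h=-\mathrm{Im}(x_1+ix_2)^{16}$ and $K=\{\pi/16<\arg x<\pi/8\}$. Let $X=0$ with probability $1/2$, and otherwise let $X$ be uniform on $[-2a,-a]\cup[a,2a]$, with $a$ fixed by (P1). The non-zero steps lie in a compact set disjoint from $\overline K$. So for $x$ near the vertex $\P(\tau_x>n)=4^{-n}$ and $V(x)=0$, and both conclusions of Theorem~\ref{thm:tau}(iii) fail.

Restricting to $\{V>0\}$ does not restore uniformity. In this example the walk almost surely avoids $\partial K$, so each $P^nh$ is continuous, and hence so is $V$ by Theorem~\ref{thm:V}(i). Thus $V$ takes arbitrarily small positive values on a bounded set, whereas $\P(\tau_x>n)\ge4^{-n}$ everywhere.

(b) The set $D$ cannot be an arbitrary compact set. If $X=\pm1$ and $x$ is fixed, the possible values of $(x+S(n))/\sqrt n$, $n\ge1$, form a countable set, and some compact $D\subset K$ of positive measure avoids it.
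\end{remark}

Section~\ref{sec:prelim} contains a one-step Taylor estimate, which we apply three times. It gives a superharmonic function in Section~\ref{sec:super} and Theorem~\ref{thm:V} in Section~\ref{sec:harm}. After the upper bound of Section~\ref{sec:upper}, it gives Theorem~\ref{thm:tau} in Section~\ref{sec:asymp}. Assumption (P) is in force throughout.

\section{Preliminary estimates}\label{sec:prelim}

Let $\rho(u)=u^3$ for $0\le u\le1$ and $\rho(u)=u^r$ for $u>1$. The moment assumptions enter through the function
\[
\gamma(t)=\E[\rho(|X|/t)],\qquad t\ge1 .
\]

\begin{lemma}\label{lem:gamma}
The function $\gamma$ is non-increasing, $\gamma(t)\ge ct^{-3}$, and $\gamma(\lambda t)\ge\lambda^{-r-3}\gamma(t)$ for $\lambda\ge1$. Furthermore, $\int_1^\infty t\gamma(t)\,dt<\infty$ and $t^2\gamma(t)\to0$.
\end{lemma}

\begin{proof}
The first three claims hold because $\rho$ is increasing, $\rho(u/t)\ge\min(u,1)^3t^{-3}$ and $\rho(\lambda u)\le\lambda^{r+3}\rho(u)$. The integral $\int_1^\infty t\rho(u/t)\,dt$ equals $u^3$ if $u\le1$, and $u^2+u^r\int_1^ut^{1-r}dt$ if $u>1$. The latter is at most $2u^2$, $u^2(1+\log u)$ or $2u^r$ according as $r=1$, $r=2$ or $r>2$. So $\int_1^\infty t\gamma(t)\,dt<\infty$ by (P1) and (P2), and monotonicity gives $t^2\gamma(t)\to0$.
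\end{proof}

We will use the harmonic polynomial $h'=\langle x_0,\nabla h\rangle$, the ratio
\[
q=\frac{h'}{h}=\sum_{i=1}^p\frac{\ell_i(x_0)}{\ell_i},\qquad\text{which satisfies}\quad \frac1\delta\le q\le\frac C\delta\quad\text{on }K,
\]
and the weight $\Pi(z)=\prod_{j=1}^d(1+|z_j|)^r$. By independence of the coordinates, $\E[\Pi(S(m))]<\infty$ for every $m$.

Let $y\in K$ and $0<t\le\delta(y)$. For every $z\in\R^d$,
\[
|\ell_i(y+z)|\le\ell_i(y)\prod_{j\colon\alpha_{ij}\ne0}(1+|z_j|/t),
\]
and each variable occurs in at most $r$ of the forms $\ell_i$. Therefore
\begin{equation}\label{eq:global}
|h(y+z)|\le h(y)\Pi(z/t),\qquad |h'(y+z)|\le h'(y)\Pi(z/t).
\end{equation}
Taking $y=x+x_0$ and $t=1$ we get
\begin{equation}\label{eq:H}
h(x+z)\le H(x+z)\le H(x)\Pi(z),\qquad x,\ x+z\in K.
\end{equation}
If $|z|_\infty\le\delta(y)$, our normalisation gives $\frac12\le\ell_i(y+z)/\ell_i(y)\le\frac32$. Hence $y+z\in K$, $\frac23\le q(y+z)/q(y)\le2$, and for multi-indices with $|a|\le3$
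\begin{equation}\label{eq:local}
|\partial^ah(y+z)|\le C\frac{h(y)}{\delta(y)^{|a|}},\qquad |\partial^aq(y+z)|\le C\frac{q(y)}{\delta(y)^{|a|}}.
\end{equation}

Put $\sigma(t)=\E[\xi_1^2;|\xi|_\infty\le t]$, so that $\sigma(t)\uparrow1$ as $t\to\infty$.

\begin{lemma}\label{lem:step}
Let $y\in K$, $1\le t\le\delta(y)$ and $\phi\in C^3(K)$. Suppose that
\begin{enumerate}[(a)]
\item $|\phi(y+z)|\le M\,\Pi(z/t)$ whenever $y+z\in K$;
\item $|\partial^a\phi(y+z)|\le Mt^{-|a|}$ whenever $|z|_\infty\le t$ and $|a|\le3$.
\end{enumerate}
Then, with $C$ independent of $y$, $t$, $\phi$ and $M$,
\[
\Big|P\phi(y)-\phi(y)-\frac{\sigma(t)}2\Delta\phi(y)\Big|\le CM\gamma(t).
\]
\end{lemma}

\begin{proof}
Let $B=\{|\xi|_\infty\le t\}$. By independence,
\[
\P(B^c)\le\E[\Pi(\xi/t);B^c]\le d\,\E[(1+|X|/t)^r;|X|>t]\,\big(\E[(1+|X|)^r]\big)^{d-1}\le C\gamma(t).
\]
So by (a), $P\phi(y)-\phi(y)=\E[\phi(y+\xi)-\phi(y);B]+O(M\gamma(t))$. On $B$ we expand $\phi$ to second order. Since $X$ is centred, $|\E[X;|X|\le t]|\le\E[|X|;|X|>t]\le t\gamma(t)$. Using independence again, we have for $i\ne j$
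\[
|\E[\xi_j;B]|\le t\gamma(t),\qquad |\E[\xi_i\xi_j;B]|\le t^2\gamma(t),\qquad \E[|\xi|_\infty^3;B]\le d\,t^3\gamma(t).
\]
By (b), the linear terms, the mixed terms and the remainder contribute $O(M\gamma(t))$. The diagonal terms give $\frac12\sigma(t)\Delta\phi(y)$.
\end{proof}

All errors will be measured against
\[
\beta(x)=H(x)\,\gamma(\max(1,\delta(x))),\qquad x\in K.
\]
Note that $H\le\beta/\gamma(A)$ on $\{\delta\le A\}$ for every $A\ge1$. We claim that
\begin{equation}\label{eq:error}
|Ph-h|\le C\beta\quad\text{on }K.
\end{equation}
Where $\delta(y)\ge1$, this is Lemma~\ref{lem:step} with $t=\delta(y)$ and $M=Ch(y)$, by \eqref{eq:global} and \eqref{eq:local}. Where $\delta(y)<1$, \eqref{eq:H} gives $Ph+h\le CH\le C\beta$.

\section{Construction of superharmonic function}\label{sec:super}

Define, for $u>0$ and on $K$ respectively,
\[
\Phi(u)=\int_1^\infty\frac{tu}{1+tu}\,t\gamma(t)\,dt,\qquad U=h\,\Phi(q).
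\]
By Lemma~\ref{lem:gamma}, $\Phi$ is bounded and $\Phi(u)\to0$ as $u\to0$. It inherits from its integrand the inequalities
\begin{equation}\label{eq:Phi}
\Phi(v)\le(1+v/u)\Phi(u),\qquad u^k|\Phi^{(k)}(u)|\le k!\,\Phi(u).
\end{equation}
For $u\le1/2$, keeping only $t\in[1/(2u),1/u]$ gives
\begin{equation}\label{eq:concave}
-\Phi''(u)=\int_1^\infty\frac{2t^3\gamma(t)}{(1+tu)^3}\,dt\ge\frac{\gamma(1/u)}{64u^4}.
\end{equation}

\begin{lemma}\label{lem:super}
For $R$ large enough, the function $U_R(x)=U(x+Rx_0)$ satisfies $PU_R\le U_R-c\beta$ on $K$. Consequently, for every $m\ge0$,
\begin{equation}\label{eq:sum}
\sum_{k\ge m}P^k\beta\le CP^mU_R\le CU_R\le CH.
\end{equation}
\end{lemma}

\begin{proof}
Both $h$ and $hq=h'$ are harmonic, so $h\Delta q+2\langle\nabla h,\nabla q\rangle=0$. It follows that
\[
\Delta U=h\,\Phi''(q)\,|\nabla q|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
|x_0|\,|\nabla q|\ge-\langle x_0,\nabla q\rangle=\sum_{i=1}^p\frac{\ell_i(x_0)^2}{\ell_i^2}\ge\frac{q^2}p .
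\]
Since $1/q\le\delta$, \eqref{eq:concave} yields $\Delta U\le-c\,h\,\gamma(\delta)$ wherever $q\le1/2$.

For $\delta(y)\ge1$ we apply Lemma~\ref{lem:step} to $U$ with $t=\delta(y)$ and $M=CU(y)$. Condition (a) holds because, by \eqref{eq:Phi} and \eqref{eq:global},
\[
U(y+z)\le\Phi(q(y))\Big(h(y+z)+\frac{h'(y+z)}{q(y)}\Big)\le2U(y)\Pi(z/t).
\]
Condition (b) follows from \eqref{eq:local}, \eqref{eq:Phi} and the chain rule. Thus, where $\delta$ is large,
\[
PU-U\le\big(-c\,\sigma(\delta)+C\,\Phi(q)\big)\,h\,\gamma(\delta).
\]
As $\delta\to\infty$ we have $\sigma(\delta)\to1$ and $\Phi(q)\to0$. So there is an $R\ge1$ such that $PU-U\le-c\,h\,\gamma(\delta)$ on $\{\delta\ge R\}$.

Now let $x\in K$ and $y=x+Rx_0$. Then $h(y)\ge H(x)$ and $R\le\delta(y)\le C\max(1,\delta(x))$, so $h(y)\gamma(\delta(y))\ge c\beta(x)$ by Lemma~\ref{lem:gamma}. Also $PU_R(x)\le PU(y)$, because $U\ge0$ and $K+Rx_0\subset K$. This proves $PU_R\le U_R-c\beta$. Applying $P^k$ and summing over $k\ge m$ gives \eqref{eq:sum}, where the last inequality holds because $\Phi$ is bounded.
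\end{proof}

We fix this $R$. Since $\Phi(u)\to0$ as $u\to0$, we have $U_R(x)=o(h(x))$ as $\delta(x)\to\infty$.

\section{Construction of harmonic function}\label{sec:harm}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Write $P^nh=h+\sum_{k<n}P^k(Ph-h)$. By \eqref{eq:error} and \eqref{eq:sum} the series converges absolutely. Hence $V$ exists, and for all $n\ge0$
\begin{equation}\label{eq:V}
P^nh\le CH,\qquad |P^nh-V|\le CP^nU_R .
\end{equation}
Since $PH<\infty$ by \eqref{eq:H}, dominated convergence in $P^{n+1}h=P(P^nh)$ gives $V=PV$.

(i) The first bound in \eqref{eq:V} gives $V\le CH$. The second, with $n=0$, gives $V\sim h$ as $\delta\to\infty$. Next, for each $\eta>0$ we have $U_R\le\eta h+C_\eta\beta$ on $K$: the first term suffices where $\delta$ is large and the second elsewhere. As $P^kU_R$ decreases in $k$, \eqref{eq:V} and \eqref{eq:sum} give
\[
nP^nU_R\le\sum_{k<n}P^kU_R\le C(\eta n+C_\eta)H .
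\]
Therefore
\begin{equation}\label{eq:unif}
\varepsilon_n:=\sup_K\frac{P^nU_R}{H}\to0,
\end{equation}
and the uniform convergence follows from \eqref{eq:V}.

(ii) Choose $A_0\ge1$ such that $V\ge h/2$ on $\{\delta\ge A_0\}$. If the killed walk can reach this set from $x$ in $n$ steps, then $V(x)=P^nV(x)>0$. If instead it stays in $\{\delta\le A\}$ almost surely for some $A\ge1$, then $P^nh(x)\le P^n\beta(x)/\gamma(A)\to0$.

(iii) Assume \eqref{eq:enter}. Repeating the event in \eqref{eq:enter} enough times, we find an $L$ for which
\[
E=\{S(1),\ldots,S(L)\in\overline K,\ S(L)\in A_0x_0+\overline K\}
\]
has positive probability. For every $x\in K$, on $E$ we have $\tau_x>L$ and $V(x+S(L))\ge H(x)/2$. Hence $V=P^LV\ge\P(E)H/2$.

As $W_C\subset W_A\cap W_D$, it remains to check \eqref{eq:enter} for $W_C$. Choose $a,b>0$ with $\P(X>a)>0$ and $\P(-b<X\le0)>0$. For $0\le k<d$, say that a step has type $k$ if $\xi_1\le\cdots\le\xi_d$, its first $k$ coordinates lie in $(-b,0]$, and the others exceed $a$. Each type has positive probability by exchangeability. No type decreases any gap $x_{j+1}-x_j$, and type $k\ge1$ strictly increases the $k$th gap. Type $0$ raises $x_1$ by more than $a$, and the other types lower it by less than $b$. So $\lceil db/a\rceil$ steps of type $0$, followed by one step of each other type, stay in $\overline{W_C}$ and end in $W_C$.
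\end{proof}

\section{Upper bound for $\P(\tau_x>n)$}\label{sec:upper}

\begin{lemma}\label{lem:upper}
For all $x\in K$ and $n\ge1$ we have $\P(\tau_x>n)\le CH(x)n^{-p/2}$. Moreover, for $\eta>0$ and $n\ge n_0(\eta)$,
\begin{equation}\label{eq:layer}
\P\big(\tau_x>n,\ \delta(x+S(n))\le\eta\sqrt n\big)\le C\eta\,H(x)\,n^{-p/2},
\end{equation}
where $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/2\rfloor$ and condition on the first $m$ steps. On the event in \eqref{eq:layer}, one of the $p$ variables $\ell_i(S(n)-S(m))$ falls in a prescribed interval of length $\eta\sqrt n$. In the central limit theorem the distribution functions converge uniformly. Hence for $n\ge n_0(\eta)\ge2$,
\begin{equation}\label{eq:half}
\P\big(\tau_x>n,\ \delta(x+S(n))\le\eta\sqrt n\big)\le C\eta\,\P(\tau_x>m).
\end{equation}
Since $h\ge\delta^p$, the rest of the event $\{\tau_x>n\}$ has probability at most $(\eta\sqrt n)^{-p}P^nh(x)$. By \eqref{eq:V}, the numbers $a_n=n^{p/2}\P(\tau_x>n)/H(x)$ therefore satisfy
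\[
a_n\le C\eta^{-p}+C3^{p/2}\eta\,a_{\lfloor n/2\rfloor},\qquad n\ge n_0(\eta).
\]
Fix $\eta$ with $C3^{p/2}\eta\le1/2$. As $a_n\le n_0^{p/2}$ for $n<n_0$, induction gives $a_n\le\max(2C\eta^{-p},n_0^{p/2})$ for all $n$. This is the first claim. Inserting it in \eqref{eq:half} gives the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:tau}}\label{sec:asymp}

Let $G$ be the group generated by the reflections in the hyperplanes $\{\ell_i=0\}$. Call $F\colon\R^d\to\R$ \emph{antisymmetric} if $F\circ w=\det(w)F$ for all $w\in G$. Let $C_b^\infty$ be the space of smooth functions on $\R^d$ for which all the norms $\|F\|_k=\max_{|a|\le k}\sup|\partial^aF|$ are finite.

We use one textbook fact \cite[Sections 1.2 and 1.12]{Hu}. If a finite family of linear hyperplanes is invariant under the reflection in each of its members, then these reflections generate a finite group, which permutes the components of the complement simply transitively.

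\begin{lemma}\label{lem:reflection}
\begin{enumerate}[(i)]
\item The polynomial $h$ is antisymmetric, $G$ is finite, and the cones $wK$, $w\in G$, partition $\{h\ne0\}$.
\item Every antisymmetric $F\in C_b^\infty$ can be written as $F=hJ$, where $J\in C_b^\infty$ and $\|J\|_k\le C_k\|F\|_{k+p}$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $i$ and write $h=\sum_ku^kg_k$, where $u=\ell_i/|\alpha_i|$ and the $g_k$ are polynomials in the coordinates orthogonal to $\alpha_i$. Harmonicity means that $(k+1)(k+2)g_{k+2}=-\Delta g_k$. Since $g_0=0$, all $g_{2k}$ vanish, and since $h\ne0$ we must have $g_1\ne0$. So $h$ is odd under the $i$th reflection and $\ell_i$ is a simple factor. Hence the $p$ hyperplanes are distinct, and each reflection preserves their union $\{h=0\}$. The quoted fact now applies, and $K$ is one of the components.

(ii) The function $F$ vanishes on each hyperplane. With $v=\alpha_1/|\alpha_1|^2$,
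\[
F(y)=\ell_1(y)\int_0^1\big\langle v,\nabla F(y-s\ell_1(y)v)\big\rangle\,ds .
\]
The integral belongs to $C_b^\infty$, and its $k$th norm is at most $C_k\|F\|_{k+1}$. By continuity it vanishes on the other $p-1$ hyperplanes. Repeat the argument with $\ell_2,\ldots,\ell_p$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\varphi\in C_b^\infty$ vanish outside $K$. Then, uniformly in $|x|=o(\sqrt n)$,
\[
n^{p/2}\,\E\Big[\varphi\Big(\frac{x+S(n)}{\sqrt n}\Big);\tau_x>n\Big]=V(x)\int\varphi\,d\mu+o(H(x)).
\]
\end{lemma}

\begin{proof}
Constants may now depend on $\varphi$. The function $F=\sum_{w\in G}\det(w)\,\varphi\circ w$ is antisymmetric and equals $\varphi$ on $K$. Let $Z$ be a standard normal vector and put
\[
F_s(y)=\E[F(y+\sqrt sZ)],\qquad J_s=F_s/h,\qquad 0\le s\le1 .
\]
Then $\partial_sF_s=\frac12\Delta F_s$. The functions $F_s$, $\Delta F_s$ and $\Delta^2F_s$ are antisymmetric, and each of their norms is bounded uniformly in $s$. By Lemma~\ref{lem:reflection}(ii),
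\begin{equation}\label{eq:J}
\|J_s\|_3+\|\partial_sJ_s\|_0+\|\partial_s^2J_s\|_0\le C .
\end{equation}

\emph{The constant.} A change of variables in the Gaussian integral gives
\[
h(y)J_1(y)e^{|y|^2/2}=\E[F(Z)e^{\langle y,Z\rangle}].
\]
Apply the differential operator $h(\partial)$ at $y=0$. As $h$ is homogeneous, we get $J_1(0)\,h(\partial)h=\E[F(Z)h(Z)]$. The same computation with $h$ in place of $F$ gives $h(\partial)h=\E[h(Z)^2]$, because $\E[h(y+Z)]=h(y)$. Both $Fh$ and $h^2$ are $G$-invariant, so by Lemma~\ref{lem:reflection}(i)
\begin{equation}\label{eq:const}
J_1(0)=\frac{\E[F(Z)h(Z)]}{\E[h(Z)^2]}=\int\varphi\,d\mu .
\end{equation}

\emph{One step.} For $0\le k\le n$ put
\[
\phi_k(y)=n^{p/2}F_{1-k/n}(y/\sqrt n)=h(y)\,J_{1-k/n}(y/\sqrt n).
\]
The quantity to be estimated is $P^n\phi_n(x)$. We claim that, on $K$ and for all $k<n$,
\begin{equation}\label{eq:onestep}
|P\phi_{k+1}-\phi_k|\le C\beta+\frac{\omega_n}n\,h,\qquad\text{where }\omega_n\to0 .
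\end{equation}
Where $\delta<1$, the left-hand side is at most $C(Ph+h)\le C\beta$. So let $\delta(y)\ge1$. The heat equation and \eqref{eq:J} give
\[
|\Delta\phi_{k+1}|\le\frac{Ch}n,\qquad \Big|\phi_k-\phi_{k+1}-\frac12\Delta\phi_{k+1}\Big|\le\frac{Ch}{n^2}.
\]
By \eqref{eq:global}, \eqref{eq:local} and \eqref{eq:J}, Lemma~\ref{lem:step} applies to $\phi_{k+1}$ with $t=\min(\delta(y),\sqrt n)$ and $M=Ch(y)$. Hence
\[
|P\phi_{k+1}(y)-\phi_k(y)|\le Ch(y)\Big(\gamma(t)+\frac{1-\sigma(t)}n+\frac1{n^2}\Big).
\]
If $\delta(y)\le n^{1/3}$, then $t=\delta(y)$ and $1/n\le t^{-3}\le C\gamma(t)$, so this is at most $C\beta(y)$. Otherwise $t\ge n^{1/3}$ and $\gamma(t)\le\gamma(\delta(y))+\gamma(\sqrt n)$. Thus \eqref{eq:onestep} holds with
\[
\omega_n=C\big(n\gamma(\sqrt n)+1-\sigma(n^{1/3})+1/n\big),
\]
which tends to zero by Lemma~\ref{lem:gamma}.

\emph{Summation.} Fix $m$ and let $n>m$. By \eqref{eq:onestep}, \eqref{eq:sum}, \eqref{eq:V} and \eqref{eq:unif},
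\[
|P^n\phi_n-P^m\phi_m|\le\sum_{k=m}^{n-1}P^k|P\phi_{k+1}-\phi_k|\le C(\varepsilon_m+\omega_n)H .
\]
For $|x|\le\theta_n\sqrt n$, \eqref{eq:J} and \eqref{eq:H} give
\[
|P^m\phi_m(x)-J_1(0)P^mh(x)|\le CH(x)\,\E\Big[\Pi(S(m))\min\Big(1,\frac mn+\theta_n+\frac{|S(m)|}{\sqrt n}\Big)\Big],
\]
and the expectation tends to zero as $n\to\infty$ by dominated convergence. Finally, $|P^mh-V|\le C\varepsilon_mH$. Adding these three bounds,
\[
\limsup_{n\to\infty}\ \sup_{x\in K\colon|x|\le\theta_n\sqrt n}\frac{|P^n\phi_n(x)-J_1(0)V(x)|}{H(x)}\le C\varepsilon_m .
\]
It remains to let $m\to\infty$ and use \eqref{eq:const}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Part (i) is contained in Lemma~\ref{lem:upper}.

For (ii), let $\eta>0$. By mollifying indicators, choose $\varphi_\eta^\pm\in C_b^\infty$ with values in $[0,1]$ and vanishing outside $K$, such that
\[
\varphi_\eta^-\le\mathbf 1_D\le\varphi_\eta^++\mathbf 1_{\{0<\delta\le\eta\}},
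\]
and such that $\varphi_\eta^\pm\to\mathbf 1_D$ off $\partial D$ as $\eta\to0$. Apply Lemma~\ref{lem:smooth} to $\varphi_\eta^\pm$ and \eqref{eq:layer} to the last indicator. Since $V\le CH$, the error term in (ii), divided by $H(x)$, is bounded in absolute value by
\[
C\int(\varphi_\eta^+-\varphi_\eta^-)\,d\mu+C\eta+o(1),
\]
uniformly in $|x|=o(\sqrt n)$. Let $n\to\infty$ and then $\eta\to0$, using $\mu(\partial D)=0$.

On a set where $V/H$ is bounded away from zero, $o(H(x))$ is $o(V(x))$. So (iii) follows from (ii) applied to $K$ and to $D$. Its last sentence follows from Theorem~\ref{thm:V}(iii).
\end{proof}

\end{document}
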